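\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\RP{\mathbb{RP}}
\def\cA{\mathcal{A}}
\renewcommand\SS{\mathbb{S}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator\dist{dist}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Entire nodal sets of Dirac eigenfunctions]{The entire nodal sets of eigenfunctions of the Dirac operator on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isotopy the nondegenerate configurations formed by the entire zero sets of the components of a Dirac eigenfunction on the round sphere $\SS^n$, $n\geq3$. A collection of codimension 2 submanifolds in general position occurs if and only if its members are nonempty, antipodally symmetric as co-oriented submanifolds, and of the same parity. It then occurs, with no additional components, at every sufficiently high energy level of that parity, in any orthonormal frame of Killing spinors of the corresponding sign.
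\end{abstract}
\maketitle

\section{Introduction}

The zero set of a high energy eigenfunction can be studied in two ways. One can ask which shapes appear somewhere inside it, or what it looks like as a whole.

Much is known about the first question. A. Enciso and D. Peralta-Salas \cite{EP} prescribed components of level sets of solutions to elliptic equations in euclidean space. By inverse localization, such components can be reproduced at small scales by eigenfunctions of the harmonic oscillator \cite{EHP}, and of the Laplacian on spheres and tori \cite{EPT}. These methods give no information away from a small ball. The second question has an answer for separating hypersurfaces if one may choose the metric \cite{EP2}. For a fixed metric, the model result is due to A. Eremenko, D. Jakobson and N. Nadirashvili \cite{EJN}: every nonempty, antipodally symmetric system of disjoint closed curves in $\SS^2$ is equivalent to the whole zero set of a spherical harmonic.

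Here we answer the second question for the Dirac operator $D$ of the round sphere $\SS^n$, $n\geq3$. Its eigenvalues are $\pm(\frac n2+k)$, $k\geq0$, and the spinor bundle has rank $r=2^m$, where $m=\lfloor\frac n2\rfloor$. Fix either sign for the rest of the paper. The eigenfunctions of eigenvalue $\pm\frac n2$ are Killing spinors, and we call an orthonormal basis of them a \emph{Killing frame}. In such a frame, an eigenfunction $\psi$ of eigenvalue $\pm(\frac n2+k)$ becomes a collection $(\psi_1,\dots,\psi_r)$ of complex spherical harmonics of degree $k$, coupled by a first order system.

F. Torres de Lizaur \cite{TL} proved that, given disjoint closed (orientable) codimension 2 submanifolds $\Sigma_1,\dots,\Sigma_r$, for all large $k$ there are an eigenfunction $\psi$ and a diffeomorphism $\Phi$ such that $\Phi(\Sigma_a)$ is a structurally stable union of components of $\psi_a^{-1}(0)$. The remaining components are not controlled. He also pointed out the analogy with the Oka principle, in which the only obstructions to prescribing a zero set are topological. We will see that such a principle holds here for the entire zero sets.

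Let $\mathfrak S=\{\Sigma_a\}_{a=1}^r$ be a collection of closed, smooth, possibly disconnected codimension 2 submanifolds of $\SS^n$. We assume that it is \emph{in general position}: the conormal spaces of the members through any point are independent. Disjoint collections are a special case. We say that $\psi$ \emph{realizes $\mathfrak S$ exactly} if $0$ is a regular value of each $\psi_a$ and
\[
\psi_a^{-1}(0)=\Phi(\Sigma_a),\qquad a=1,\dots,r,
\]
where $\Phi$ is isotopic to the identity through diffeomorphisms commuting with the antipodal map. We call $\Sigma_a$ \emph{symmetric} if the antipodal map preserves it together with some co-orientation. Its \emph{parity} is then the number, modulo 2, of antipodal pairs of points in which it meets a generic great 2-sphere.

\begin{theorem}\label{T.main}
Let $n\geq3$, $\sigma\in\{0,1\}$, and let $\mathfrak S$ be a collection in general position in $\SS^n$. The following are equivalent:
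\begin{enumerate}
\item In some Killing frame, $\mathfrak S$ is realized exactly by an eigenfunction of eigenvalue $\pm(\frac n2+k)$, for some $k\geq1$ with $k\equiv\sigma\pmod 2$.
\item Every $\Sigma_a$ is nonempty, symmetric and of parity $\sigma$.
\item There is $k_0$ such that, for every $k\geq k_0$ with $k\equiv\sigma\pmod 2$ and every Killing frame, a nonempty open set of eigenfunctions of eigenvalue $\pm(\frac n2+k)$ realizes $\mathfrak S$ exactly.
\end{enumerate}
\end{theorem}

A classification has to allow intersections: if $k$ is odd and $n\geq4$, any two components have a common zero by the Borsuk--Ulam theorem. For collections with no symmetry we obtain the following sharpening of the result of \cite{TL}.

\begin{corollary}\label{C.1}
Let $\mathfrak S$ be in general position, with nonempty orientable members. For every large $k$ and every Killing frame, there are an eigenfunction $\psi$ of eigenvalue $\pm(\frac n2+k)$ and a diffeomorphism $\Phi$ such that each $\psi_a$ has the regular zero set
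\[
\psi_a^{-1}(0)=\begin{cases}\Phi(\Sigma_a)\sqcup-\Phi(\Sigma_a)&\text{if $k$ is even,}\\
\Phi(\Sigma_a)\sqcup-\Phi(\Sigma_a)\sqcup S_a&\text{if $k$ is odd,}\end{cases}
\]
where $S_a$ is an unknotted $(n-2)$-sphere.
\end{corollary}

The antipodal copy is forced by symmetry, and one further component is forced by parity when $k$ is odd. Looking at a single component, we also get a codimension 2 counterpart of the theorem of \cite{EJN}, which sharpens the codimension 2 case of \cite{EPT} on the sphere.

\begin{corollary}\label{C.2}
Every nonempty symmetric closed codimension 2 submanifold of $\SS^n$, $n\geq3$, is equivariantly isotopic to the entire, regular zero set of a complex spherical harmonic of any large enough degree of its parity.
\end{corollary}

The proof does not use inverse localization. We write $\RR^{n+1}=\CC_z\times\RR^{n-1}_y$ and squeeze the zero sets towards $z=0$. In the limit, the Dirac equation becomes a Cauchy--Riemann system in $z$, with $y$ as a parameter. This rescaling is that of \cite{EJN}; a related one is used for polynomials with knotted zeros in \cite{BD}.

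Two tasks remain. The first is to solve the limit equation on the solid torus $\{|z|\leq1\}\times\SS^{n-2}$ with exactly the prescribed zeros. We solve it on a thin neighborhood of a suitable set, and inflate this neighborhood by Riemann maps. Deforming the domain in this way is in the spirit of the soft Oka principle of \cite{FS}. The second task is to extend the solution to the sphere by adding a term of high degree $k$. This creates about $k$ new sheets of zeros in each component. We arrange for them to be attached to an old sheet, as in a Markov stabilization of a braid, so that the isotopy class does not change.

In Section \ref{S.main} we deduce Theorem \ref{T.main} from Theorems \ref{T.flex} and \ref{T.degree}, which carry out these two tasks. Theorem \ref{T.degree} is proved in Section \ref{S.degree}, except for a proposition postponed to Section \ref{S.cancel}. Theorem \ref{T.flex} is proved in Section \ref{S.flex}, using a normal form obtained in Section \ref{S.normal}. We end with some remarks on the scope of the result.

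\section{Proof of the main theorem}\label{S.main}

Let $D_0=\sum e_i\cdot\partial_i$ be the Dirac operator of $\RR^{n+1}$. The spinor bundle of $\SS^n$ is identified with $\SS^n\times V$, where $V$ is the spinor module of $\RR^{n+1}$ if $n$ is even, and a half-spinor module if $n$ is odd. For either sign, the identification can be made so that
\[
\pm D(P|_{\SS^n})=\Big(\frac n2+k\Big)P+x\cdot D_0P
\]
for $P$ homogeneous of degree $k$. This is the hypersurface formula for the Dirac operator; see \cite{Ba}. Killing frames are thus orthonormal bases of $V$, and the eigenfunctions of eigenvalue $\pm(\frac n2+k)$ are the restrictions of the homogeneous $V$-valued polynomials of degree $k$ with $D_0P=0$. We fix a frame and write $w_a$ for the coordinates of $w\in V$.

All our maps to $V$ are smooth and satisfy $f(-x)=(-1)^\sigma f(x)$. Local constructions are tacitly repeated at the antipode, and general position arguments are made in $\RP^n$.

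We call $f$ \emph{regular} if, at each point, the components that vanish there form a submersion. Two regular maps are \emph{equivalent} if an equivariant isotopy of $\SS^n$ takes the zero sets of the components of one to those of the other. The members of a smooth family $f^t$ of regular maps are equivalent. Indeed, near any $(p,t)$ we can solve $\partial_tf^t_a+df^t_a(\xi)=0$ for the components vanishing at $(p,t)$, and a partition of unity gives a vector field whose flow carries the zero sets along. The same applies to maps on an open subset of $\SS^n$ whose zeros stay in a compact set.

Given orthonormal vectors $e_1,e_2$, write $x=(z,y)\in\CC\times\RR^{n-1}$, with $z$ the coordinate in their plane, and put $\zeta=e_1+ie_2$. Then
\[
D_0=D_z+D_y,\qquad D_z=\zeta\cdot\partial_z+\bar\zeta\cdot\partial_{\bar z}.
\]
We have $V=V^+\oplus V^-$, where $V^+=\ker\zeta$ and $V^-=\ker\bar\zeta$. The equation $D_zf=0$ says that $f^+$ is holomorphic and $f^-$ is antiholomorphic in $z$.

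\begin{proposition}\label{P.squeeze}
A homogeneous polynomial $P$ of degree $k$ which is regular on $\SS^n$ and satisfies $D_zP=0$ is equivalent to an eigenfunction of eigenvalue $\pm(\frac n2+k)$.
\end{proposition}

\begin{proof}
Since $D_z^2=-\Delta_z$, the operator $D_z$ has a right inverse $J$ on polynomials which acts only on the variable $z$ and raises the degree by one. The polynomial $P_\epsilon=\sum_{i=0}^k(-\epsilon JD_y)^iP$ is homogeneous of degree $k$ and solves $(D_z+\epsilon D_y)P_\epsilon=0$. So $P_\epsilon(z,\epsilon y)$ is annihilated by $D_0$. It is equivalent to $P_\epsilon$, which is equivalent to $P$ for small $\epsilon>0$.
\end{proof}

The term of high degree will be a multiple of a vector $u\in V^+$ with all $u_a\neq0$. To keep the new zeros of different components apart, we must also keep track of the differences $f_a/u_a-f_b/u_b$. Let $\cA$ be the family of hyperplanes
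\[
\{w_a=0\},\qquad\{w_a/u_a=w_b/u_b\}\quad(a\neq b).
\]
Let $A$ be their union, and let $\ell_H$ be a linear form defining $H\in\cA$. A \emph{flat} is an intersection of members of $\cA$. A flat $X$ is \emph{good} if $X+V^+=X+V^-=V$.

\begin{lemma}\label{L.generic}
One can choose $e_1,e_2$ and $u$ so that the coordinate hyperplanes, and all flats of complex codimension less than $m$, are good.
\end{lemma}

\begin{proof}
A form $\ell\neq0$ vanishes on $V^+$ exactly when $\ell\circ\zeta=0$. The vectors $\zeta\in\CC^{n+1}$ with $\ell\circ\zeta=0$ form a linear space. It is isotropic, as non-null vectors act invertibly, so its dimension is at most $n-m$. As $\ell$ ranges over the span of $m$ coordinates, these spaces sweep out a variety of dimension at most $(m-1)+(n-m)=n-1$. The null cone has dimension $n$. So we can choose $\zeta$ such that any $m$ coordinates are independent both on $V^+$ and on $V^-$.

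A flat of codimension $s<m$ is given by a set $I$ of $s$ indices and, for each $a\in I$, an equation $w_a=0$ or $w_a-(u_a/u_b)w_b=0$ with some $b\notin I$. It is good if these equations are independent on $V^+$ and on $V^-$, a Zariski open condition on $u$. There is $u\in V^+$ whose vanishing coordinates are exactly those in $I$, and for it the condition holds. Hence a generic $u\in V^+$ works for all these flats.
\end{proof}

We fix this choice and rescale the coordinates so that all $u_a=1$. We also fix $v\in V^-\setminus A$. This is possible because every hyperplane is good, except that $\{w_1=w_2\}=V^+$ when $n=3$.

Let $Y=\SS^{n-2}$. Radial projection identifies $\CC\times Y$ with the complement in $\SS^n$ of the circle $\{y=0\}$, which we call the \emph{circle at infinity}. The \emph{fibres} are the planes $\CC\times\{y\}$, and $d_z$ is the real differential along them. Let $y_*=(1,0,\dots,0)\in Y$, and let $B$ be a small closed ball around $y_*$, which we shrink when convenient. The fibres over $\pm y_*$ and the circle at infinity form a great 2-sphere $S_*$.

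Near $S_*$ our maps will agree with an explicit model. Let $N\geq2$ have parity $\sigma$. We transfer maps from $\SS^n$ to $\CC\times Y$ by homogeneity of degree $N$. Let $q$ be a monic polynomial of degree $N-1$, with $q(-z)=(-1)^{N-1}q(z)$ and with simple roots in $|z|<\frac1{10}$. Put
\[
G=\bar z^Nv+y_1^Nv',\qquad M_{\lambda,\eta}=q(z)(z+\lambda)u+\eta G,\qquad \lambda_0(y)=\tfrac i4y_1 .
\]
We take $v'\in V$ small and generic. Then $G\notin A$ for $|z|\geq\frac1{10}$, and over $y_*$ the zeros of the functions $\ell_HG$ are simple and distinct from each other, from $0$ and from the roots of $q$. A \emph{model} is a map $M=M_{\lambda_0,\eta_0}$ with $\eta_0>0$ small. It extends to a homogeneous polynomial, and $D_zM=0$. For small $\eta_0$ and $B$ we have $|\lambda_0|\geq\frac15$ on $B$, and:
\begin{itemize}
\item[(M1)] For $y\in B$ and $0\leq\eta\leq\eta_0$, each component of $M_{\lambda_0,\eta}(\cdot,y)$ has exactly $N$ zeros. They are nondegenerate, and $G\notin A$ at them.
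\item[(M2)] For $|z|\geq\frac13$ and all $y$ and $a$, we have $|q(z)(z+\lambda_0)|\geq2\eta_0|G_a|$. In particular $M\notin A$ there.
\item[(M3)] For $y\in B$, the zeros of the functions $\ell_HM(\cdot,y)$ are nondegenerate, distinct from each other, and different from $0$.
\end{itemize}

A regular map $f$ is \emph{prepared} if, for some model $M$ and some $\delta\in(0,\frac1{10})$:
\begin{itemize}
\item[(P1)] $f=M$ over $\pm B$ and for large $|z|$;
\item[(P2)] $f\notin A$ for $|z|\geq1-\delta$;
\item[(P3)] for $|z|\leq1+\delta$, $f$ agrees with a polynomial $F$ in $z,\bar z$, with coefficients smooth in $y$, such that $D_zF=0$.
\end{itemize}

\begin{theorem}\label{T.flex}
A regular map $\SS^n\to V$, each of whose components has a zero, is equivalent to a prepared map.
\end{theorem}

\begin{theorem}\label{T.degree}
Let $f$ be prepared. There is $k_0$ such that, for every $k\geq k_0$ of parity $\sigma$, $f$ is equivalent to a regular homogeneous polynomial $P$ of degree $k$ with $D_zP=0$. The same $k_0$ serves if components are taken in any frame close enough to the given one.
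\end{theorem}

\begin{proof}[Proof of Theorem \ref{T.main}]
A symmetric submanifold descends to a co-oriented submanifold of $\RP^n$. By the Pontryagin--Thom construction, the closed co-oriented codimension 2 submanifolds are exactly the transverse zero sets of sections of complex line bundles. As $H^2(\RP^n;\ZZ)=\ZZ_2$, there are two such bundles, whose sections are the even and the odd functions on $\SS^n$. A generic section has an even number of zeros on $\RP^2$ in the first case, and an odd number in the second. So (2) says that the $\Sigma_a$ are nonempty and are the zero sets of the components of a regular map of parity $\sigma$.

For (1)$\Rightarrow$(2) it remains to recall that a complex spherical harmonic of degree $k\geq1$ has a zero \cite{Gi}. Otherwise we could write $\psi_a=\rho e^{i\vartheta}$ globally, with $\rho>0$ and $\operatorname{div}(\rho^2\nabla\vartheta)=0$. Then $\vartheta$ would be constant, contradicting $\int\psi_a=0$.

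Assume (2). Theorems \ref{T.flex} and \ref{T.degree} and Proposition \ref{P.squeeze} give the required eigenfunctions for $k\geq k_0$, with $k_0$ locally uniform in the frame. The set of Killing frames is compact, so one $k_0$ serves for all. Maps $C^1$-close to a regular map are equivalent to it, and (3) follows. Clearly (3) implies (1).
\end{proof}

For Corollary \ref{C.1}, move $\mathfrak S$ into a small ball and add the antipodal copies. If $k$ is odd, add also $r$ generic great $(n-2)$-spheres missing the ball. For Corollary \ref{C.2}, complete the submanifold to a collection by $r-1$ generic rotations of it.

\section{Raising the degree: proof of Theorem \ref{T.degree}}\label{S.degree}

Fix concentric balls $B_2\Subset B_1\Subset B$. Over $B_2$ we will drag the root $z=-\lambda$ of the model across one half of the unit circle, where the new roots appear. The antipodal ball takes care of the other half.

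Let $L=\{\frac15\leq|\lambda|\leq3,\ \Im\lambda\geq0\}$. Choose a smooth closed disc $\Lambda\subset L$ whose boundary consists of the segments $\pm[\frac13,2]$, an arc in $|\lambda|<\frac13$, and an arc in $|\lambda|>2$ meeting each ray of the open upper half-plane once and transversally. Map $\SS^{n-2}$ to $\Lambda$ by projecting to the first two coordinates and applying a diffeomorphism from the closed unit disc.

Pick $\lambda_*\in\partial\Lambda$ with $|\lambda_*|<\frac13$. On a ball inside $B_2$, define $\lambda(y)$ by smoothly collapsing the boundary to the preimage of $\lambda_*$ in $\SS^{n-2}$ and applying this map. On the rest of $B_2$, interpolate from $\lambda_*$ to $\lambda_0$ within $L\cap\{|\lambda|<\frac13\}$. We get an odd function $\lambda:Y\to\CC$, equal to $\lambda_0$ outside $\pm B_2$.

On $B_2\cap\{|\lambda|>\frac13\}$, this function is a submersion except over $\partial\Lambda$. Each point of $\partial\Lambda$ of modulus greater than $\frac13$ has exactly one preimage in $B_2$. Near it, $\lambda$ is a fold $(t,y')\mapsto(t,|y'|^2)$, $y'\in\RR^{n-3}$, in suitable coordinates.

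Let $\eta(y)$ interpolate, by a fixed cutoff, between $k^{-3}$ on $\pm B_2$ and $\eta_0$ outside $\pm B_1$. If a map $g$ equals $M$ over $\pm B_1$, let $g^\#$ be the map obtained by replacing it there with $M_{\lambda,\eta}$. Set
\[
T_kg=g^\#+q(z)z^{l+1}u,\qquad l=k-N .
\]
Note that $l$ is even. Call a map \emph{$\epsilon$-regular} if, at each point, the differential of the components of modulus at most $\epsilon$ is onto, with least singular value at least $\epsilon$. Below, $c$ denotes positive constants independent of $k$.

\begin{lemma}\label{L.quant}
Let $g$ range over a smooth compact family of regular maps which equal $M$ over $\pm B_1$ and outside a fixed compact set, and which satisfy (P2). For large $k$, every $T_kg$ is $ck^{-3}$-regular on $|z|\leq1+\delta$, and its components have no zeros in $|z|\geq1+\delta$.
\end{lemma}

\begin{proof}
For $|z|\geq1+\delta$ the added term dominates, and for $|z|\leq1-\delta$ it is exponentially small in $C^1$.

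Suppose that $y\notin\pm B_1$. On the remaining annulus $|g_a|$ and $|g_a-g_b|$ are bounded below. Adding a multiple of $u$ does not change the differences, so at most one component of $T_kg$ is small at any point. Where one is small, $|qz^{l+1}|\geq c$. Then the derivative of this holomorphic function is at least $cl$, and it dominates $d_zg_a$. So $T_kg$ is $c$-regular outside $\pm B_1$.

Over $B_1\setminus B_2$, the same argument applies to each component separately, by (M1) and (M2). Where a component is small, the differences $\eta(G_a-G_b)$ have modulus at least $ck^{-3}$.

Over $B_2$ we have $T_kg=qh\,u+k^{-3}G$, with $h=z^{l+1}+z+\lambda(y)$. Suppose that $|h|\leq l^{-2}$ and $|\partial_zh|\leq l^{-2}$. Then $(l+1)z^l=-1+O(l^{-2})$. As $l$ is even, it follows that
\[
|z|=1+o(1),\qquad|\Im z|\geq\frac2l,\qquad\lambda=-\frac l{l+1}z+O(l^{-2}).
\]
Hence $\dist(\lambda,\partial\Lambda)\geq1/l$, and $d\lambda$ is onto with least singular value at least $cl^{-1/2}$. Thus $h$ is $l^{-2}$-regular. The roots of $q$ are simple and $|h|\geq c$ for $|z|\leq\frac1{10}$, so $qh$ is $ck^{-2}$-regular. The same then holds for each component of $T_kg$. Where one of them is that small, $|G_a-G_b|\geq c$, so the components differ by at least $ck^{-3}$.
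\end{proof}

Now let $f$ be prepared, with $F$ of degree $N'$ in $z,\bar z$. The coefficients of $F^\#$ are bounded in every $C^s(Y)$, uniformly in $k$. Truncating their expansions in spherical harmonics at degree $k-N'$ therefore changes them by $O(k^{-4})$ in $C^1$. The coefficient of $z^j$ or $\bar z^j$ has the parity of $k-j$, so its truncation extends to a homogeneous polynomial in $y$ of degree $k-j$. The term $qz^{l+1}u$ involves only the powers $z^{k-2j}$, which extend as $|y|^{2j}z^{k-2j}$.

In this way $T_kF$ becomes a homogeneous polynomial $P$ of degree $k$ with $D_zP=0$. Its components do not vanish for $|z|\geq1+\delta$, nor on the circle at infinity, where $P=z^ku$. By Lemma \ref{L.quant}, $P$ is regular and equivalent to $T_kf$.

It remains to prove that $T_kf$ is equivalent to $f$. This reduces to a statement about a single function. Fix a cutoff $\kappa(s)$ equal to $1$ for $s\leq4$ and to $0$ for $s\geq5$. For $s\leq5$, let $\beta(s)$ be $s^l$ times a fixed cutoff that increases from $0$ to $1$ on $[0.7,0.8]$. Continue it so that $\beta'>0$ for $s\geq5$ and $\beta=\mathrm{const}-s^{-2}$ for large $s$. With $\theta=\arg z$, put
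\[
h_0=1+\kappa(|z|)\frac{\lambda(y)}z,\qquad h_1=h_0+\beta(|z|)e^{il\theta}.
\]
These are smooth even functions on the set $U$ consisting of $\{|z|>\frac12\}$ and the circle at infinity.

\begin{proposition}\label{P.cancel}
For large $l$, the functions $h_0$ and $h_1$ are joined by a family $h_t$ of even functions on $U$ which have $0$ as a regular value and do not depend on $t$ for $|z|\leq0.6$.
\end{proposition}

We prove this in the next section. To apply it, we first make $f$ equal to $M$ on $|z|\geq\frac12$. Say $f=M$ for $|z|\geq R$. Precompose $f$ with a compactly supported radial isotopy $(z,y)\mapsto(\rho_t(|z|,y)z,y)$, where $\rho_t\geq1$. We take it stationary for $|z|\leq\frac13$ and over $\pm B_1$, and such that $\rho_1|z|\geq R$ when $|z|\geq\frac25$ and $y\notin\pm B$. On $|z|\geq\frac25$ the resulting map is $M(\rho_1z,y)$. There we deform $\rho_1$, keeping it at least $1$, until it equals $1$ on $|z|\geq\frac12$. By (M2), this last deformation avoids $A$.

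We have joined $f$, through a family as in Lemma \ref{L.quant}, to a map $g$ equal to $M$ on $|z|\geq\frac12$. So it suffices to show that $T_kg$ is equivalent to $g$.

On $|z|\geq\frac12$ we have $T_kg=zq\,(1+\lambda/z+z^l)u+\eta G$. Given $0<\eta'\leq k^{-3}$, let $\tilde\eta$ interpolate by a fixed cutoff between $\eta(y)$ on $|z|\leq0.5$ and the constant $\eta'$ on $|z|\geq0.6$. The linear deformation from $\eta$ to $\tilde\eta$ preserves regularity, by the proof of Lemma \ref{L.quant}. Indeed, over $\pm B_2$ the coefficient remains positive and $O(k^{-3})$ in $C^1$. Elsewhere it remains in $(0,\eta_0]$, and there are no zeros in $\frac12\leq|z|\leq1-\delta$.

We may also replace $1+\lambda/z+z^l$ by $h_1$. The change is exponentially small for $|z|\leq0.8$, creates no zeros for $|z|\geq4$, and leaves the differences of components untouched.

Now use the maps $zq\,h_tu+\tilde\eta G$ on $U$. They are independent of $t$ for $|z|\leq0.6$. On the rest of $U$, which has compact closure, their components are $zq\,(h_t+\eta'G_a/(zq))$. The functions $G_a/(zq)$ are smooth there, including at infinity, and no two of them agree at any point. So for small $\eta'$ this is a family of regular maps.

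At $t=0$ we can drop $\kappa$ without affecting the zeros. We are left with $M_{\lambda,\tilde\eta}$ over $\pm B_1$ and on $|z|\geq\frac12$, and with $g$ elsewhere. On $B_2$, deform $\lambda$ back to $\lambda_0$ inside the contractible set $L$. This preserves regularity, because $\tilde\eta=O(k^{-3})$ there and the roots of $q(z)(z+\lambda)$ remain uniformly simple, with $G\notin A$ at them. Finally deform $\tilde\eta$ to $\eta_0$, which is allowed by (M1) and (M2). We have reached $g$.

If the frame is changed slightly, we keep $u$, $M$, $F$ and the family joining $f$ to $g$, and normalize the new coordinates by $u_a=1$. The frame entered the argument only through the regularity of that family, (P2), (M1), (M2) and the lower bounds for $|G_a-G_b|$. These persist with uniform constants, so the same $k_0$ works. This proves Theorem \ref{T.degree}.

\section{Cancelling the new sheets: proof of Proposition \ref{P.cancel}}\label{S.cancel}

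Let $\chi(|z|)$ be nondecreasing, zero exactly for $|z|\leq0.6$, and equal to $1$ for $|z|\geq0.7$. The idea is to push the zeros inwards by adding $\tau\chi$, with $\tau\geq0$.

The map $z\mapsto z(1+\tau\chi)$ has both singular values at least $1$. Multiplying by $z$, we see that $h_0+\tau\chi$ is regular for $|z|\leq4$, and that $h_1+\tau\chi$ is regular for $|z|\leq0.8$. For $|z|\geq4$, the function $h_0+\tau\chi$ has no zeros.

On $\{\chi>0\}$, put $\phi=h_1/\chi$ and $Q=\phi^{-1}((-\infty,0])$. We look for the points of $Q$ where $\phi$ is not a submersion. By the above there are none with $|z|\leq0.8$. There are none with $4\leq|z|<\infty$, where $\beta e^{il\theta}$ dominates. Let $\theta_1,\dots,\theta_l$ be the solutions of $e^{il\theta}=-1$; none is a multiple of $\pi$.

The set $Q$ meets the circle at infinity at the points $\theta=\theta_j$. Near each of them $\Im\phi$ is a submersion, $Q=\{\theta=\theta_j\}$, and $\phi|_Q=\mathrm{const}+|z|^{-2}$ has a nondegenerate minimum.

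For $0.8\leq|z|\leq4$ we have $\phi=1+\lambda/z+z^l$. This fails to be a submersion exactly when $\lambda=lz^{l+1}$ and $d\lambda$ is not onto. In that case $\phi=1+(l+1)z^l$. So the point lies in $Q$ only if $z=se^{i\theta_j}$ with $(l+1)s^l\geq1$, and then $\lambda=-\mu e^{i\theta_j}$ with $\mu=ls^{l+1}>\frac13$. By the choice of $\lambda$, there is exactly one such point for each $j$. We write $y^j$ and $\mu_j\in(2,3]$ for its values of $y$ and $\mu$. Note that $\phi<0$ there.

Near this point, the holomorphic Morse lemma with parameters gives $\phi=\Psi(\lambda)+w^2$, where $w$ is a fibre coordinate. The critical value $\Psi$ is holomorphic, with $\Psi'=1/z$. It sends the outward ray through $\lambda(y^j)$, which leaves $\pm\Lambda$ transversally, to the real axis run in the negative direction. Hence in suitable coordinates $(t,y')$ on $Y$, and for some real function $b$,
\[
\phi=b(t)+|y'|^2+it+w^2 .
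\]
So $\Im\phi$ is a submersion, and $\phi|_Q=b(-\Im w^2)+\Re w^2+|y'|^2$ has a nondegenerate critical point of index one.

Thus $Q$ is a smooth hypersurface with boundary, on which $\phi$ has $l$ minima, $l$ saddles and no other critical points. They are paired by the disjoint arcs
\[
\gamma_j=\{(se^{i\theta_j},y^j):0.6<s\leq\infty\}\subset Q .
\]
Along $\gamma_j$ we have $\phi=(1-\mu_j\kappa/s-\beta)/\chi<0$. This function increases from $-\infty$ to a nondegenerate maximum at the saddle, and then decreases to the minimum at infinity.

We cancel each pair by F. Laudenbach's reduction to dimension one \cite{La}. Prolong $\gamma_j$ slightly past the minimum, and cut its other end at a level below the minimum value. Let $\phi_0(t)$ be the restriction of $\phi$ to this compact arc, now parametrized by $t$.

The covector field $d(\phi|_Q)/\phi_0'$ extends smoothly along the arc. Use its kernels as normal spaces, to get coordinates $(t,x)$ on $Q$ with $\partial_x\phi(t,0)=0$. The Hessian in $x$ is positive definite at the two critical points. Substituting $t+C\phi_0'(t)|x|^2$ for $t$, with $C$ large, makes it positive definite everywhere. By the Morse lemma with parameters, we may then assume that $\phi|_Q=\phi_0(t)+|x|^2$.

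Choose $\phi_1\leq\phi_0$ without critical points and equal to $\phi_0$ near the ends. Let $\omega$ be a nonincreasing cutoff with small support and $\omega(0)=1$. Then
\[
\phi_0(t)+\omega(|x|^2)\big(\phi_1(t)-\phi_0(t)\big)+|x|^2
\]
has no critical points: its derivative in $|x|^2$ is at least $1$, and it equals $\phi_1$ on the axis.

Extend these corrections to an even function $\omega_1\leq0$, compactly supported in $\{\chi>0\}$, whose support meets $\phi^{-1}(\RR)$ only in the interior of $Q$. Adding $t\omega_1$ to $\phi$, for $0\leq t\leq1$, creates no zeros and changes nothing near the existing ones. So $h_1$ is joined to $\tilde h=h_1+\chi\omega_1$ through regular functions.

The function $\phi+\omega_1$ is a submersion along the preimage of $(-\infty,0]$, which is still $Q$. Hence $\tilde h+\tau\chi$ is regular for all $\tau\geq0$. For large $\tau$, the segment from $\tilde h+\tau\chi$ to $h_0+\tau\chi$ has no zeros on the support of $\tilde h-h_0$, a compact subset of $\{\chi>0\}$. We follow this segment, and then decrease $\tau$ to $0$. This proves the proposition.

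\section{Flexibility on the solid torus: proof of Theorem \ref{T.flex}}\label{S.flex}

Call $f$ \emph{$\cA$-regular} if it is transverse to every flat. Put $Z_H=f^{-1}(H)$ and $Z=f^{-1}(A)$. For $p\in Z$, let $X_p$ be the smallest flat containing $f(p)$. The \emph{multiplicity} of a zero of a map $\RR^2\to\RR^2$ is the codimension of the ideal generated by its two components in the ring of smooth germs. Zeros of finite multiplicity are isolated.

\begin{proposition}\label{P.normal}
A map as in Theorem \ref{T.flex} is equivalent to an $\cA$-regular map $f$ for which there are a model $M$ and a compact set $E\subset Z$, containing the part of $Z$ over $\pm B$, such that:
\begin{itemize}
\item[(N1)] $f=M$ over $\pm B$ and for large $|z|$;
\item[(N2)] $D_zf=0$ near $E$;
\item[(N3)] if $p\in Z\setminus E$, then $X_p$ is good and $d_z(\ell_Hf)(p)\neq0$ for all $H\supset X_p$;
\item[(N4)] all zeros of the functions $\ell_Hf(\cdot,y)$ have finite multiplicity.
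\end{itemize}
\end{proposition}

We prove this in Section \ref{S.normal}. Take such an $f$; note that $Z$ is compact and meets each fibre in a finite set. Below, $*$ denotes convolution in $z$.

\emph{Step 1: we make $f$ harmonic in $z$ near $Z$.} Let $\chi_\epsilon$ be a cutoff equal to $1$ within distance $\epsilon$ of $Z$ and supported within distance $2\epsilon$, with $|d\chi_\epsilon|\leq C/\epsilon$. We claim that the support of $\chi_\epsilon\Delta_zf$ meets each fibre in area $O(\epsilon^{1+\alpha})$, for some $\alpha>0$.

By (N2) and compactness, it suffices to work near a point $p\in Z_H\setminus E$. Let $g_1,g_2$ be the real components of $\ell_Hf$, ordered so that $d_zg_1(p)\neq0$, and use fibre coordinates $(g_1,s)$. By (N4), some derivative $\partial_s^\mu g_2$, $\mu\geq1$, is nonzero near $p$. By the usual sublevel set estimate, the set where $|g_1|,|g_2|\leq C\epsilon$ has area $O(\epsilon^{1+1/\mu})$ in each fibre. This proves the claim.

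The integrals of $|\log|z||$ and $1/|z|$ over a bounded set of small area $a$ are $O(a|\log a|)$ and $O(\sqrt a)$. Therefore
\[
g_\epsilon=\tfrac1{2\pi}\log|z|*(\chi_\epsilon\Delta_zf)
\]
is $o(\epsilon)$ in $C^0$ and $o(1)$ in $C^1$ on compact sets, derivatives in $y$ included.

Choose a compactly supported function $\omega$, independent of $\epsilon$, such that $\omega=1$ near $Z\cap\operatorname{supp}\Delta_zf$, $\omega=0$ near $E$ and over $\pm B$, and $d_z\omega=0$ near $Z$. Locally in $y$ a function of $z$ will do, since $Z$ has finite fibres, and these are glued by a partition of unity on $Y$.

For small $\epsilon$, the map $f-\omega g_\epsilon$ is $\cA$-regular, equivalent to $f$, and satisfies (N1)--(N3). Since $|\ell_Hf|\geq c\dist(\cdot,Z_H)$ near $Z_H$, the new set $Z$ lies within $o(\epsilon)$ of the old one. So the new map is harmonic in $z$ near it.

Property (N4) persists too. Away from $E$, cover $Z_H$ by finitely many products of a closed disc and a closed ball in $Y$, on which $d_zg_1\neq0$ and for which $\ell_Hf\neq0$ on the boundary of each disc. These conditions survive the perturbation. At a zero of infinite multiplicity, $g_2$ would be flat along the curve $g_1=0$. Both functions are now analytic in $z$ near their common zeros, so $g_2$ would vanish on a whole component of that curve. This component reaches the boundary of the disc, since $g_1$ has no critical points, which is a contradiction. We rename the new map $f$.

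\emph{Step 2: we solve $D_zf=0$ near a star-shaped set.} Let $K$ be the union of $\{0\}\times Y$ and the segments $[0,z]\times\{y\}$ with $(z,y)\in Z$. It is compact. We look for a map $g$, equal to $f$ for large $|z|$ and over $\pm B$, with $D_zg=0$ near $K$ and
\begin{equation}\label{E.close}
|\ell_H(g-f)|\leq\tfrac12|\ell_Hf|,\qquad d\,\ell_H(g-f)=0\ \text{ on }Z_H,\qquad\text{for all }H\in\cA.
\end{equation}
Such a map is $\cA$-regular and has the same sets $Z_H$ as $f$. These conditions are preserved by partitions of unity on $Y$, and over $\pm B$ the map $f$ itself satisfies them. So, shrinking $B$, it suffices to construct $g$ for $y$ near an arbitrary point $y^0$.

Let $p$ be one of the finitely many points of $Z$ over $y^0$. There is a germ $f_p$ at $p$ with $D_zf_p=0$, $f_p(p)=f(p)$ and $f_p\equiv f\pmod{X_p}$. If $p\in E$, take $f$. Otherwise write $f\bmod X_p$ as the sum of a holomorphic and an antiholomorphic function of $z$, both vanishing at $p$. Lift them linearly to $V^+$ and $V^-$, which is possible because $X_p$ is good, and add $f(p)$.

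Glue these germs to $f$ by cutoffs in $z$ of small support. For $y$ near $y^0$ we get a map $\tilde f$ with $D_z\tilde f=0$ on fixed discs around the points $p$. It satisfies \eqref{E.close} with $\frac14$ in place of $\frac12$.

Next, there is a monic polynomial $W$ in $z$, with coefficients smooth in $y$ near $y^0$, which vanishes on $Z$ and whose roots over $y^0$ are among the points $p$. Indeed, let $p=(z_0,y^0)\in Z_H$. By (N4) and the Malgrange preparation theorem \cite[Chapter IV]{GG}, the germs at $p$ of functions on $Z_H$ form a finitely generated module over the germs at $y^0$ of functions on $Y$. In a minimal system of generators, multiplication by $z-z_0$ is represented by a complex matrix $T(y)$ with $T(y^0)$ nilpotent. Then $\det(z-z_0-T(y))$ vanishes on $Z_H$ near $p$. Let $W$ be the product of these determinants over all $p$ and $H$.

The fibre of $K$ over $y^0$ is a finite union of segments. Let $\vartheta(z)$ be a cutoff equal to $1$ near it, with support of small area. Let $\chi(z)$ be a fixed cutoff equal to $1$ on a large disc. Put
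\[
g=\tilde f-\chi W^2\Big[\frac1{\pi z}*\frac{\vartheta\,\partial_{\bar z}\tilde f^+}{W^2}\Big]-\chi\overline W^2\Big[\frac1{\pi\bar z}*\frac{\vartheta\,\partial_z\tilde f^-}{\overline W^2}\Big].
\]
The quotients are smooth, and bounded independently of $\vartheta$. So the brackets are uniformly small if the area is small. Since $W$ vanishes on $Z_H$, we have $|W|\leq C|\ell_Hf|$ on compact sets, and \eqref{E.close} follows. Finally $D_zg=0$ where $\vartheta=1$, and this includes a neighborhood of $K$ for $y$ close enough to $y^0$. We rename the glued map $f$.

\emph{Step 3: we inflate the neighborhood of $K$.} By a partition of unity in $(\theta,y)$, there is a smooth function $R(\theta,y)>0$, equal to $1$ over $\pm B$, such that $\Omega=\{|z|<R(\arg z,y)\}$ contains $K$ and $D_zf=0$ near $\overline\Omega$.

Let $\varphi_y$ be the Riemann map from the unit disc to the fibre of $\Omega$, with $\varphi_y(0)=0$ and $\varphi_y'(0)>0$. It depends smoothly on $y$, as does the Green function of a smoothly varying domain. By uniqueness, $\varphi_{-y}(z)=-\varphi_y(-z)$, and $\varphi_y$ is the identity over $\pm B$. Precompose it with a dilation by a factor which is slightly less than $1$ outside $\pm B$ and equals $1$ on smaller balls, and shrink $B$. Now $\varphi_y$ is defined near the closed unit disc, and the image of the open disc still contains the fibre of $Z$.

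The maps $\varphi_y(tz)/t$, followed by dilations, join $\varphi_y$ to the inclusion. By isotopy extension, $\varphi$ extends to a fibre-preserving diffeomorphism with compact support, which is equivariantly isotopic to the identity and trivial over $\pm B$. The equation $D_zf=0$ is conformally invariant. So, composing $f$ with this diffeomorphism, we obtain (P1), (P2) and $D_zf=0$ on $|z|\leq1+3\delta$, for some $\delta>0$.

The Taylor polynomials of $f$ in $z,\bar z$ converge to it in $C^1$ on $|z|\leq1+2\delta$, and they eventually equal $M$ over $\pm B$. Gluing one of high degree to $f$ by a cutoff in $|z|$ gives (P3). This proves Theorem \ref{T.flex}.

\section{The normal form: proof of Proposition \ref{P.normal}}\label{S.normal}

We will use two elementary facts.

\begin{lemma}\label{L.ext}
Let $f$ be regular, and let $g^t$ be a homotopy defined near a great subsphere $S$, with $g^0=f$ and each $g^t|_S$ regular. Let $\chi$ be a cutoff function of the distance to $S$, equal to $1$ near $S$ and with small support. Then the maps $g^{t\chi}$, extended by $f$, are regular. The same holds for $\cA$-regularity.
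\end{lemma}

\begin{proof}
The function $\chi$ is constant on each subsphere parallel to $S$, and the restriction to these subspheres is already regular.
\end{proof}

\begin{lemma}\label{L.sphere}
Two regular functions $S_*\to\mathbb{C}$ of parity $\sigma$ with equally many zeros are joined by regular functions of that parity. If their zeros avoid a finite symmetric set, it can be avoided throughout.
\end{lemma}

\begin{proof}
Antipodal zeros have opposite indices. Move the positive zeros of one function to those of the other by an equivariant isotopy, and make the functions agree near their zeros, using the connectedness of $GL_2^+(\RR)$. Their quotient is then a map $\RP^2\to\CC\setminus\{0\}$. It has a logarithm, because $H^1(\RP^2;\ZZ)=0$.
\end{proof}

We first obtain (N1)--(N3), distinguishing two cases.

\subsection*{The case $n\geq4$}
By general position, $f|_{S_*}$ is regular. Each $\Sigma_a=f_a^{-1}(0)$ meets $S_*$ in a number of antipodal pairs congruent to $\sigma$. As $\Sigma_a$ is nonempty, we can push a finger of it across $S_*$ along a generic arc, which raises this number by two and leaves the others unchanged. So we can make all of them equal to some $N\geq2$.

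Take a model $M$ with this $N$. Applying Lemma \ref{L.sphere} to one component at a time, and then Lemma \ref{L.ext}, we achieve $f=M$ near $S_*$. This is (N1).

Let $Y_0=\{0\}\times Y$. By (M2) and (M3), a perturbation away from $S_*$ makes both $f$ and $f|_{Y_0}$ $\cA$-regular. Put $j=2-\sigma$. By Lemma \ref{L.ext}, applied to $Y_0$, we may assume that
\begin{equation}\label{E.core}
f(z,y)=f(0,y)+\bar z^jv\qquad\text{near }Z\cap Y_0 .
\end{equation}

We now make the radial field $\xi_0=z\partial_z+\bar z\partial_{\bar z}$ nowhere tangent to any $Z_H\setminus Y_0$. The argument adapts the proof of the compression theorem of C. Rourke and B. Sanderson \cite{RS}.

The function $|z|$ has no critical points near $Y_0$ on the manifolds $f^{-1}(X)\setminus Y_0$. Perturb it slightly on a compact set to a function $\varrho$ with only finitely many critical points on them; still $\xi_0\varrho>0$. If $p$ is critical on $f^{-1}(X_p)$, then $d\varrho=\mu_p\circ df$ at $p$, for a real linear form $\mu_p\neq0$ vanishing on $X_p$.

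The set $V\setminus A$ is connected. So we can modify $j\bar z^jv$ near finitely many points, to get a map $\nu$ from the complement of $Y_0$ to $V\setminus A$ with two properties. First, $\nu\equiv df(\xi_0)\pmod{X_p}$ near each $p\in Z\cap S_*$; this is possible by (M3). Second, $\mu_p(\nu(p))>0$ at the critical points $p\notin S_*$. We seek a vector field $\xi$ such that, outside $Y_0$,
\[
\xi\varrho>0,\qquad df(\xi)(p)\in\nu(p)+X_p\quad\text{for }p\in Z .
\]

These conditions are convex, and $\xi_0$ satisfies them near $Y_0$, near $S_*$ and away from $Z$. Near any other $p$, the map $f\bmod X_p$ is a submersion, so we can solve $df(\xi)\equiv\nu\pmod{X_p}$. This gives the second condition at nearby points $p'$, since $X_{p'}\supset X_p$. The first condition then holds automatically if $p$ is critical. Otherwise it is achieved by adding a field in the kernel of $df\bmod X_p$.

So $\xi$ exists, and equals $\xi_0$ near $Y_0\cup S_*$. It is nowhere tangent to $Z_H\setminus Y_0$, because $\nu\notin H$.

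Every trajectory of $\xi_s=(1-s)\xi_0+s\xi$, $0\leq s\leq1$, tends to $Y_0$ in backward time. Hence flowing backwards along $\xi_0$ for a long time, and then forwards along $\xi_s$ for the same time, defines a diffeomorphism $\Theta_s$ of $\CC\times Y$ taking $\xi_0$ to $\xi_s$. It is the identity near $Y_0$ and over a small $\pm B$. Cut off the isotopy $\Theta_s^{-1}$ outside a compact neighborhood of the track of $Z$, and transport $f$ by it. This preserves (N1) and \eqref{E.core}, and gives
\begin{equation}\label{E.rank}
d_z(\ell_Hf)\neq0\quad\text{on }Z_H\setminus Y_0,\qquad H\in\cA .
\end{equation}

By Lemma \ref{L.generic}, the flats met by $f$ are good, except possibly those of codimension $m$. The preimages of the latter form a closed submanifold $\Gamma$ of dimension $n-2m\leq1$, disjoint from $Y_0\cup S_*$. After a small perturbation, $\Gamma$ is nowhere tangent to the fibres.

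Consider a component of $\Gamma$, with flat $X$. Along it, $d_zf\bmod X$ takes values in the space $\mathcal R$ of real linear injections $\CC\to V/X$ whose image lies in no $H/X$. This space is connected and simply connected, because its complement is a union of algebraic sets of codimensions $2m-1\geq3$ and $4$. So $d_zf\bmod X$ is equivariantly homotopic in $\mathcal R$ to $d_z(\bar z^jv)\bmod X$. By homotopy lifting, this extends to a homotopy $L_t$ of surjections $T\SS^n|_\Gamma\to V/X$ with kernel $T\Gamma$, starting from $df\bmod X$.

Choose maps $g^t$ near $\Gamma$ such that $g^0=f$ and, on $\Gamma$, $g^t=f$ and $dg^t\equiv L_t\pmod X$. We can take $g^1-\bar z^jv$ locally constant along the fibres, so that $D_zg^1=0$.

Let $\chi$ be a logarithmic cutoff, as in Gromov's local flexibility lemma \cite{BH}: it equals $1$ near $\Gamma$, and both its support and $|d\chi|\dist(\cdot,\Gamma)$ are small. Since $\partial_tg^t=O(\dist(\cdot,\Gamma))$, the differential of $g^{t\chi}\bmod X$ is uniformly close to $L_{t\chi}$ on the support of $\chi$. Hence these maps are $\cA$-regular, satisfy \eqref{E.rank}, and have the same set $\Gamma$. Replace $f$ by $g^\chi$. Then (N1)--(N3) hold, with $E$ the union of $\Gamma$, $Z\cap Y_0$ and the part of $Z$ over $\pm B$.

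\subsection*{The case $n=3$}
Here the hyperplane $\{w_1=w_2\}=V^+$ is not good, and we will make its preimage a closed braid.

We first braid the link $\Sigma_1\cup\Sigma_2$, by an equivariant version of the grid proof of Alexander's theorem (compare \cite{Cr}). The link has an invariant orientation. Project it generically to the torus with coordinates $\theta=\arg z$ and $y\in Y=\SS^1$. After an isotopy, the diagram consists of segments in the two coordinate directions. Turning the crossings, we may assume that the $y$-segments always pass at larger $|z|$, and that they lie on distinct circles $\theta=\mathrm{const}$.

These circles bound disjoint discs through the circle at infinity. Sliding across them, replace each $y$-segment running backwards by the complementary arc. A small tilt of the other segments makes the link a covering of $Y$. Inserting a short backward segment and its antipode before sliding adds two sheets. So we may assume that $\Sigma_1$ and $\Sigma_2$ both have $N\geq2$ sheets, where $N\equiv\sigma$.

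Let $p=q(z)(z+\lambda_0)$. Lemma \ref{L.sphere} gives a regular homotopy $p_t$ on $S_*$ from $\bar p$ to $p$, whose zeros avoid those of $G_1-G_2$. Extend it to a neighborhood of $S_*$. Choose $\eta_0$ so small that the maps $g^t=p_tu+\eta_0G$ are regular on $S_*$.

The components of $g^0=\bar pu+\eta_0G$ are polynomials in $\bar z$. After a fibre-preserving isotopy, their zeros over $\pm B$ are the sheets of $\Sigma_1$ and $\Sigma_2$. Replace $f_a$ by the polynomial in $\bar z$ of degree $N$ with zero set $\Sigma_a$ and leading coefficient $1+\eta_0v_a$. Then $f=g^0$ over $\pm B$, and $f_1-f_2$ has a constant nonzero leading coefficient.

The discriminant has real codimension 2. So after a small perturbation of the coefficients away from $\pm B$, the roots of $f_1-f_2$ are simple for all $y$. They form a covering $\Gamma$ of $Y$. Interpolate to $g^0$ for large $|z|$, and apply Lemma \ref{L.ext} to $g^t$. This achieves (N1) without changing $f_1-f_2$, and the result is $\cA$-regular.

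As $f^-$ is a multiple of $f_1-f_2$, it is antiholomorphic near $\Gamma$. Near $\Gamma$, replace $f^+$ by its value at the nearby point of $\Gamma$ in the same fibre, with a cutoff in $y$ that leaves it unchanged over $\pm B$. This is a $C^0$-small change away from $\Sigma_1\cup\Sigma_2$, and it gives $D_zf=0$ near $\Gamma$.

Let $E$ be the union of $\Gamma$ and the part of $Z$ over $\pm B$. Then (N3) holds, because the coordinate hyperplanes are good and the kernel of $df_a$ along $\Sigma_a$ is a line.

\subsection*{Finite multiplicity}
In both cases (N4) holds near $E$, by the explicit form of $f$ there. The $n$-jets of maps $\RR^2\to\RR^2$ at a zero of rank one and multiplicity greater than $n$ form a submanifold of codimension $n+2$. By Thom's transversality theorem, a small perturbation supported away from $E\cup S_*$ makes the fibre jets of every $\ell_Hf$ avoid it outside a small neighborhood of $E$. Together with (N3), this gives (N4) and completes the proof.

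\section{Concluding remarks}

The parameter $\epsilon$ in Proposition \ref{P.squeeze} is chosen after $k$. Hence, at a fixed eigenvalue, all the zero sets in Theorem \ref{T.main} can be confined to an arbitrarily thin tube around a great $(n-2)$-sphere. The proof gives no explicit bound for $k_0$.

Throughout, the frame consists of Killing spinors whose Dirac eigenvalue has the same sign as that of $\psi$. This is also the setting of the proof in \cite{TL}. In a frame of the opposite sign, the components are those of $x\cdot P(x)$ and have degree $k+1$. The components of $x\cdot z^ku$ then have zeros away from $z=0$, so Section \ref{S.degree} does not apply, and we make no claim about entire zero sets in such frames.

\end{document}
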